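\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ot}{\tilde{O}}

\title{Sampled Completion for Non-Adaptive Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in a weighted directed graph one can fix a $(1+\eps)$-approximate shortest path for every pair of vertices, once and for all, so that \emph{any} $p$ of these paths together use $\Ot(n+n^{18/23}p^{10/23}+n^{5/9}p^{13/18})$ edges. Up to polylogarithmic factors, this answers a question of Bodwin and Le [SODA '25] on fully non-adaptive reachability preservers. For $p=n$ it improves their non-adaptive benchmark from $n^{1.5}$ to $n^{1.278}$, which is also below the best published bound when the pairs are known in advance. The construction is a randomized form of Tzalik's completion by minimal segmentations.
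\end{abstract}

\section{Introduction}

Let $G$ be a directed graph on $n$ vertices with edge weights in $[1,W]$. Let $\D$ be a set of $p$ \emph{demand pairs} $(s,t)$, where $s\ne t$ and $t$ is reachable from $s$. A subgraph $H$ is a \emph{reachability preserver} if it contains an $s$-to-$t$ path for every demand pair. It is a \emph{$(1+\eps)$-preserver} if moreover $\dist_H(s,t)\le(1+\eps)\dist_G(s,t)$. The size of preservers has been studied since the work of Coppersmith and Elkin \cite{CE06} on exact distances and of Abboud and Bodwin \cite{AB18} on reachability, and it is tied to shortcut sets, hopsets and directed Steiner problems \cite{BHT23,KP22}.

The simplest way to build a preserver is to fix one path for every pair of vertices, and to output the paths of the demand pairs.

\begin{definition}[Path scheme]
A \emph{path scheme} assigns an $s$-to-$t$ path to every reachable pair $(s,t)$. It has \emph{stretch} $\alpha$ if each path has weight at most $\alpha\cdot\dist_G(s,t)$. We write $E(\D)$ for the set of edges used by the paths of the pairs in $\D$.
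\end{definition}

Preservers built this way are \emph{fully non-adaptive}. Demands may arrive online or leave, no path ever changes, and no demand needs to know about the others.

\paragraph*{Looking at the demands.}
Breaking ties between shortest paths consistently gives a scheme with $|E(\D)|=O(np^{1/2})$ \cite{CE06}. The sparser constructions in Table~\ref{tab} choose their paths according to $\D$ or its size. For reachability, the offline bounds of \cite{AB18,BHT23,BL25} come from rerouting demands through one another. For $(1+\eps)$-preservers, the bounds come from hopsets \cite{KP22,BW23} and from DAG projections \cite{HJS26}; see also \cite{KP25,BDH26}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
Size (beyond $n$) & Preserves & Paths depend on & $p=n$ & Source\\
\midrule
$\min\{np^{1/2},n^{1/2}p\}$ & reachability & $G$ & $n^{1.5}$ & \cite{CE06,BL25}\\
$n^{0.72}p^{0.56}+n^{0.6}p^{0.7}$ & reachability & $G,p$ & $n^{1.3}$ & \cite{BL25}\\
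$n^{3/4}p^{1/2}+n^{2-\sqrt2+o(1)}p^{1/\sqrt2}$ & reachability & $G,\D$ & $n^{1.293}$ & \cite{BL25}\\
$np^{1/3}+(np)^{2/3}$ & stretch $1+\eps$ & $G,\D$ & $n^{1.334}$ & \cite{KP22,BW23}\\
$(n+n^{1/2}p)\,n^{o(1)}$ & stretch $1+\eps$ & $G,\D$ & $n^{1.5+o(1)}$ & \cite{HJS26}\\
\midrule
$n^{18/23}p^{10/23}+n^{5/9}p^{13/18}$ & stretch $1+\eps$ & $G$ & $n^{1.278}$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Preservers in directed graphs, for fixed $\eps$ and $W=\mathrm{poly}(n)$, ignoring polylogarithmic factors.}\label{tab}
\end{table}

\paragraph*{The last piece of information.}
Bodwin and Le \cite{BL25} gave online reachability preservers with the bound in the second row, and with $O(n+\sqrt{n|S|p})$ edges when all demands start in a given set $S$. They showed that their paths can be chosen knowing only $G$, $S$, and either the number $p$ or the arrival index of the current demand. They left open whether this last piece of information can be removed.

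\begin{question}[\cite{BL25}]\label{q:BL}
Can these bounds be attained by fully non-adaptive preservers?
\end{question}

We show that they can, up to polylogarithmic factors, and that the paths can be nearly shortest. Throughout, $\eps\in(0,1]$, and $\Ot$ hides factors polynomial in $\log(nW)$ and $1/\eps$. For reachability, take unit weights and $\eps=1$.

\begin{theorem}\label{thm:main}
Every weighted directed graph has a path scheme of stretch $1+\eps$ such that, for every $p$ and every set $\D$ of $p$ pairs,
\[
|E(\D)|=\Ot\big(n+n^{18/23}p^{10/23}+n^{5/9}p^{13/18}\big).
\]
A polynomial-time algorithm finds such a scheme with high probability.
\end{theorem}

For $n^{1/2+\Omega(1)}\le p\le n^{2-\Omega(1)}$ this is polynomially smaller than every other row of Table~\ref{tab}. Both the approximation and some dependence on $W$ are necessary. Exact distances can require $\Omega((np)^{2/3})$ edges \cite{CE06}, and so can any finite stretch when the weights are exponential \cite{HXX25}.

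The same algorithm handles the source-restricted part of the question.

\begin{theorem}\label{thm:source}
Given also $S\subseteq V$, the algorithm finds with high probability a scheme of stretch $1+\eps$ for the pairs in $S\times V$ such that every set $\D$ of $p$ of them has $|E(\D)|=\Ot(n+\sqrt{n|S|p})$.
\end{theorem}

Finally, for approximate distances, non-adaptivity costs only polylogarithmic factors whatever the true offline bound is. Let $g(n,p)$ be the worst-case size of a sparsest $(1+\eps')$-preserver for at most $p$ pairs in an $n$-vertex directed graph with weights in $[1,U]$. Here $\eps'=\Theta(\eps^2/\log^4n)$ and $U=\Theta(n\log n/\eps)$ are fixed in Section~\ref{sec:alg}.

\begin{theorem}\label{thm:blackbox}
With high probability, the scheme of Theorem~\ref{thm:main} also satisfies
\[
|E(\D)|=O\big((g(n,p)+p)\log^2n\,\log(nW)\big)
\]
for every $p$ and every set $\D$ of $p$ pairs.
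\end{theorem}

\paragraph*{Conceptual contribution.}
Our starting point is the \emph{minimal segmentation} of Tzalik \cite{Tza26}, introduced for weighted undirected $(\alpha,\beta)$-spanners. It cuts a path into pieces that the current subgraph already approximates, and single bottleneck edges. Its error is proportional to length, so any number of pieces can be rerouted at once, and minimality guarantees that no bottleneck can be bypassed. We use it with an artificial length that also charges for leaving sparse subgraphs built earlier. This lets one path be good for all values of $p$. Approximate distances are thus our tool even when the goal is only reachability.

\paragraph*{Comparison to \cite{Tza26,BHT23,BL25}.}
The analysis in \cite{Tza26} tracks distances between cluster centers, which we do not have in directed graphs. We bound the bottlenecks by an extremal theorem on path systems instead. That approach is due to Bodwin, Hoppenworth and Trabelsi \cite{BHT23}. So are the observation that paths joining two fixed paths cannot cross, and the idea of examining the neighborhood of one path. Bodwin and Le \cite{BL25} applied this argument recursively. We allow lengths and cycles, and we replace the two fixed paths by random walks, which gives the better exponents.

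\section{Technical Overview}

In this overview we ignore the weights of $G$ and all polylogarithmic factors.

\subsection{Completion by minimal segmentations}

The algorithm of \cite{Tza26}, which extends that of Knudsen \cite{Knu14}, repeatedly takes a pair whose stretch in the current subgraph $H$ is too large. It computes a minimal segmentation of a shortest path for the pair, and adds the bottleneck edges to $H$.

Our goal is a subgraph $H$ with about $f$ edges such that \emph{every} pair has a path with about $f/p$ edges outside $H$. Then any $p$ paths use about $f$ edges. Such an $H$ is a \emph{missing spanner} in the sense of Kogan and Parter \cite{KP22,KP25}.

\subsection{Defining the sampled completion}

\paragraph*{Attempt 1 (unsuccessful): greedy completion.}
Take a pair with many bottlenecks, add them, and repeat. This only ensures that a bottleneck cannot be bypassed by \emph{earlier} paths. Our extremal argument needs the same for all other paths, since it cannot control which of two crossing paths came first.

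\paragraph*{Attempt 2 (unsuccessful): completing a sample.}
Add a random sample of the paths to $H$, and reroute the others along their minimal segmentations. A path outside the sample is distributed like a sampled path compared with the rest of the sample, as in the sampling arguments of Clarkson \cite{Cla95} and G\"artner and Welzl \cite{GW01}. So it suffices to count bottlenecks when each path is compared with all the others, and the order disappears.

This gives a good $H$ for each $p$, but with different paths. Rerouting through the denser subgraph built for a large $p$ may use many edges outside the sparser one built for a small $p$.

\paragraph*{Attempt 3 (successful): charging for earlier levels.}
Build subgraphs $H_0\subseteq H_1\subseteq\cdots$, where level $i$ allows $\ell_i\approx n/2^i$ missing edges per path. Once $H_i$ is finished, add $1/\ell_i$ to the cost of every edge outside it. Each level adds at most $1$ to the cost of a path, and rerouting multiplies the cost by only $1+\delta$. For small $\delta$, the guarantees of all levels survive to the end.

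\subsection{Counting the bottlenecks}

The bottlenecks of the sampled paths form a system of \emph{tracks}, none of which can be approximately bypassed by the others. Suppose there are $n$ vertices, each on $d$ tracks, and each track has $\ell$ vertices. We show that $n$ is at least about $\min\{d^A\ell^2,d\ell^Q\}$ whenever $2<Q\le A$ and $A(Q-2)<Q-1$.

Pass to a subsystem maximizing $d^A\ell^Q/n$. Small sets in it cannot be dense, so a suitable random walk spreads over $n(t/\ell)^Q$ vertices in $t$ steps. Two independent walks are joined by about $Y=d\ell^3/n$ tracks, which we call rungs. Rungs cannot cross, so about $Y^2/\rho$ pairs of rungs are within $\ell/\rho$ steps of each other on both walks.

On the other hand, walks of $\ell/\rho$ steps from a fixed track spread over $n\rho^{1-Q}$ vertices, and maximality limits how much other tracks can overlap this set. This allows only $Y^2\rho^{Q-3-(Q-1)/A}$ close pairs. The two counts conflict unless $d$ or $Y$ is small, and these cases give the two terms of the minimum.

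\section{The Algorithm}\label{sec:alg}

Assume $n\ge2$, and put
\[
T=\lceil\log_2n\rceil,\quad \ell_i=2^{T-i}\ \ (0\le i\le T),\quad \lambda=\frac{T+2}{\eps},\quad C=2\lambda+T+2,
\]
\[
\delta=\frac1{4T^2C},\qquad U=2nC,\qquad \eps'=\frac{\delta}{64C}.
\]

\subsection{Paths and segmentations}

Fix positive edge costs $c$, a subgraph $F$ and a simple path $P$. A subpath $P[u,v]$ is \emph{covered} if $F$ has a $u$-to-$v$ path of cost at most $(1+\delta)\,c(P[u,v])$.

\begin{definition}[Minimal segmentation, after \cite{Tza26}]
A \emph{segmentation} cuts $P$ into consecutive subpaths, each of which is covered or is a single edge. It is \emph{minimal} if no union of two or more consecutive segments is covered. The segments that are not covered are its \emph{distant edges}.
\end{definition}

We obtain a minimal segmentation by starting from single edges and merging while possible, following a fixed deterministic rule. To \emph{reroute $P$ through $F$}, replace each covered segment by a cheapest path in $F$ and erase cycles. The definitions give the following.

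\begin{observation}\label{obs:seg}
\begin{enumerate}
\item[(a)] No distant edge lies in $F$.
\item[(b)] The rerouted path has cost at most $(1+\delta)c(P)$, and all its edges outside $F$ are distant edges.
\item[(c)] If $u,v$ are endpoints of segments and $P[u,v]$ contains a distant edge, then $P[u,v]$ is not covered.
\end{enumerate}
\end{observation}

\subsection{The sampled completion}

Divide the reachable pairs into $O(\log(nW))$ classes by $\lfloor\log_2\dist_G\rfloor$, and treat each class separately. For Theorem~\ref{thm:source}, use only the pairs in $S\times V$.

Fix a class with distances in $[L,2L)$. Each pair $r$ holds a path $P_r$, initially a shortest one, and $H_0$ is empty. Once $H_0,\dots,H_i$ are known, define
\[
c_i(e)=\frac{\lambda\,w(e)}{L}+\sum_{j=0}^{i}\frac{\mathbf 1[e\notin H_j]}{\ell_j}.
\]

\emph{Phase $i$}, for $i=1,\dots,T$, uses the costs $c_{i-1}$ and starts with $H=H_{i-1}$. A pair is \emph{active} if its path has more than $\ell_i$ edges outside $H$. Let $\Psi$ be the number of such edges, summed over the active pairs. A \emph{trial at rate $\theta$} works on a copy of the current state:
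\begin{enumerate}
\item Choose a set $R$ containing each active pair independently with probability $\theta$.
\item Add the paths $P_r$, $r\in R$, to $H$.
\item Reroute the path of every other active pair through the new $H$.
\end{enumerate}
A \emph{round} runs $\Theta(\log n)$ trials at each rate $1,\frac12,\dots,2^{-3T}$. Among the trials that reduce $\Psi$ to at most $\Psi/2$, it adopts one that adds the fewest edges. A trial at rate $1$ always qualifies. When no pair is active, the phase ends with $H_i=H$. The scheme consists of the paths held after phase $T$.

Since $\Psi\le n^3$, a phase has at most $3T+1$ rounds. There are at most $4T^2$ rounds per class, and the running time is polynomial.

\begin{lemma}\label{lem:cost}
Every path has cost at most $C$ at all times. The final path of $r$ has weight at most $(1+\eps)\dist_G(r)$, and at most $(T+2)\ell_i$ edges outside $H_i$ for every $i$.
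\end{lemma}

\begin{proof}
Call $c(P_r)-\lambda\dist_G(r)/L$ the \emph{excess} of $r$, where $c$ is the current cost function. Initially it is at most $1$. Passing from $c_{i-1}$ to $c_i$ adds at most $1$, because no pair is active at that moment. While the excess is at most $T+2$, the cost is at most $C$, so a round adds at most $\delta C=1/(4T^2)$. By induction the excess never exceeds $1+T+1$. Under $c_T$ it equals
\[
\frac{\lambda\,(w(P_r)-\dist_G(r))}{L}+\sum_{i=0}^T\frac{|P_r\setminus H_i|}{\ell_i}.
\]
All terms are nonnegative, so each is at most $T+2$.
\end{proof}

\subsection{The size of the scheme}

Fix a round and a set $R$ of active pairs. For every active $r$, let $F_r$ be the union of $H$ and the paths $P_{r'}$ with $r'\in R\setminus\{r\}$. Let $b_r(R)$ be the number of distant edges of $P_r$ with respect to $F_r$.

\begin{lemma}\label{lem:round}
In a round of phase $i$, let $B\ge1$ be the least number such that $\sum_{r\in R}b_r(R)\le B+|R|\ell_i/16$ for all $R$. With high probability the round adds at most $128B$ edges.
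\end{lemma}

\begin{proof}
If $\Psi\le32B$, the trial at rate $1$ adds few enough edges. Otherwise consider the rate with $16B\le\theta\Psi<32B$. There are at most $\Psi/\ell_i$ active pairs, and $b_r(R)$ is independent of the event $r\in R$. Hence
\[
\theta\sum_{r\text{ active}}\Ex\,b_r(R)=\Ex\sum_{r\in R}b_r(R)\le B+\frac{\theta\Psi}{16}\le\frac{\theta\Psi}{8}.
\]
By Observation~\ref{obs:seg}(b), the new value of $\Psi$ is at most $\sum_{r\notin R}b_r(R)$, so its expectation is at most $\Psi/8$. The expected number of added edges is at most $\theta\Psi<32B$. By Markov's inequality, with probability at least $1/2$ the trial halves $\Psi$ and adds at most $128B$ edges. With high probability one of the trials at this rate does so.
\end{proof}

There are polynomially many rounds, so from now on we assume that this conclusion holds in all of them. Call a number $f\ge p$ \emph{admissible for $p$} if in every round of every phase $i$, every set $R$ of active pairs satisfies
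\begin{equation}\label{eq:adm}
\sum_{r\in R}b_r(R)\le f\Big(1+\frac{|R|}{p}\Big)+\frac{|R|\,\ell_i}{32}.
\end{equation}

\begin{corollary}\label{cor:adm}
If $f$ is admissible for $p$, then $|E(\D)|=O(f\log^2n\,\log(nW))$ for every set $\D$ of $p$ pairs.
\end{corollary}

\begin{proof}
Fix a class. Let $i$ be the last phase with $\ell_i\ge32f/p$, or $i=0$ if there is none. As $f\ge p$, we have $i<T$ and $\ell_i\le64f/p$. In phases $1,\dots,i$, inequality \eqref{eq:adm} gives $B\le f$, so $|H_i|=O(fT^2)$. By Lemma~\ref{lem:cost}, the paths of $\D$ in this class have at most $p(T+2)\ell_i=O(fT)$ further edges. Now sum over the classes.
\end{proof}

It remains to find admissible values of $f$.

\section{The Analysis}

\subsection{Setup and notation}

A \emph{system} consists of a finite vertex set and a finite family of subsets called \emph{tracks}. Each track $\pi$ gives its vertices positions $\pos_\pi(v)\in[0,U]$, any two at least $1$ apart. If $u$ precedes $v$ on $\pi$, then $\pi$ has an \emph{arc} from $u$ to $v$ of length $|uv|_\pi=\pos_\pi(v)-\pos_\pi(u)$.

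\begin{definition}[Rigid system]
A system is \emph{rigid} if, whenever $u$ precedes $v$ on a track $\pi$, every $u$-to-$v$ walk along arcs of other tracks is longer than $(1+\delta)|uv|_\pi$.
\end{definition}

An \emph{incidence} is a pair $(\pi,v)$ with $v\in\pi$, and the \emph{size} of a system is its number of incidences. A system is \emph{derived} from another by deleting vertices, tracks or incidences, and by splitting a vertex into copies that share out its incidences. These operations preserve rigidity.

All our systems have size at most $U^3$. Put $\Lambda=\lceil1000\log_2U/\delta\rceil$, and fix constants
\begin{equation}\label{eq:AQ}
2<Q\le A,\qquad A(Q-2)<Q-1.
\end{equation}
These imply $Q<3$. We write $X\lesssim Y$ if $X\le\Lambda^cY$ for a constant $c$ depending only on $A$ and $Q$, and $X\approx Y$ if also $Y\lesssim X$.

Given a set $R$ in a round of phase $i$, define a system $\Sys(R)$ on $V$. Its track $\pi_r$, for $r\in R$, consists of the tails of the distant edges of $P_r$ with respect to $F_r$. The position of $v$ is $2\ell_i$ times the cost of the part of $P_r$ before $v$.

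\begin{claim}\label{clm:rigid}
$\Sys(R)$ is a rigid system of size $\sum_{r\in R}b_r(R)$, with positions at most $2\ell_iC$.
\end{claim}

\begin{proof}
Distant edges lie outside $H_{i-1}$, so they cost at least $1/\ell_{i-1}=1/(2\ell_i)$. Thus positions are at least $1$ apart. By Lemma~\ref{lem:cost} they are at most $2\ell_iC\le U$. A walk along arcs of tracks other than $\pi_r$ gives a walk in $F_r$ of the same scaled cost. Rigidity is therefore Observation~\ref{obs:seg}(c).
\end{proof}

\subsection{Bypasses and intersections}

\begin{lemma}\label{lem:bypass}
Let $u$ precede $v$ on a track $\pi$ of a rigid system. If the arcs of $\pi$ on a $u$-to-$v$ walk have total length $y$, then the walk has length at least $|uv|_\pi+\delta(|uv|_\pi-y)$.
\end{lemma}

\begin{proof}
Cut the walk at its visits to vertices of $\pi$. Each piece is one arc of $\pi$ or contains no arc of $\pi$. The pieces of the second kind change $\pos_\pi$ by $|uv|_\pi-y$ in total. Each is at least $1+\delta$ times as long as its change: by rigidity if the change is positive, and trivially otherwise.
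\end{proof}

\begin{lemma}\label{lem:lens}
In a rigid system of size $I$, two distinct tracks visit their common vertices in opposite orders. Moreover, $\sum(|\pi\cap\tau|-1)\le2\Lambda^2I$, where the sum is over ordered pairs of distinct intersecting tracks.
\end{lemma}

\begin{proof}
If both tracks had an arc from $u$ to $v$, the shorter arc would contradict rigidity for the other.

A \emph{lens} is an unordered pair of tracks together with two consecutive common vertices. The sum is twice the number of lenses. Name the parts of a lens so that $\pi$ goes from $u$ to $v$ with length $y$, $\tau$ goes from $v$ to $u$ with length $z$, and $y\le z$. Charge the lens to the incidence $(\pi,v)$. With $\eta=\delta/2$, give it the type $(j,k)$, where
\[
(1+\eta)^j\le z<(1+\eta)^{j+1},\qquad k=\Big\lfloor\frac{y}{\eta(1+\eta)^j}\Big\rfloor.
\]
There are at most $\Lambda^2$ types.

Suppose another lens, with parts $\tau',u',y',z'$, has the same charge and type, and say $y'\ge y$. Then $\tau'\ne\tau$, since $\pi,v,\tau$ determine the lens. Go from $v$ to $u'$ on $\tau'$, and then to $u$ on $\pi$. This walk has length $z'+y'-y\le(1+\delta)z$, contradicting rigidity for $\tau$. So there are at most $\Lambda^2I$ lenses.
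\end{proof}

These facts already give two of the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
Form a graph whose edges are the arcs between consecutive vertices of the tracks of $\Sys(R)$. By Lemma~\ref{lem:lens}, different tracks give different edges. For each track with at least two vertices, demand the pair consisting of its first and last vertex. Splitting these demands into groups of at most $p$ gives a $(1+\eps')$-preserver with at most $g(n,p)(1+|R|/p)$ edges.

Suppose this preserver omits $j$ edges of a track. These have total length at least $j$, so Lemma~\ref{lem:bypass} gives $\delta j\le\eps'\cdot2\ell_iC$, that is, $j\le\ell_i/32$. Each track has at most one more vertex than it has edges. Hence $f=g(n,p)+p$ is admissible, and Corollary~\ref{cor:adm} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
We adapt the counting of \cite{AB18,BL25}. Delete the first $\lfloor\ell_i/32\rfloor+1$ vertices from every track of $\Sys(R)$, or all its vertices if it has fewer. Let $I$ be the remaining size. All remaining positions exceed $\ell_i/32$.

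Fix a track $\pi$. For each other track $\tau$ meeting it, choose a common vertex $v$. Label $\tau$ by the source $s\in S$ of its pair and by
\[
\Big\lfloor\frac{\pos_\tau(v)-\pos_\pi(v)}{\delta\ell_i/32}\Big\rfloor.
\]
There are $O(|S|C/\delta)$ labels. Suppose $\tau\neq\tau'$ have the same label, with chosen vertices $v,v'$, and $v'$ is not after $v$ on $\pi$. Follow the path of $\tau'$ from $s$ to $v'$, and then the path of $\pi$ to $v$. The scaled cost is at most
\[
\pos_\tau(v)+\delta\ell_i/32\le(1+\delta)\pos_\tau(v).
\]
So the path of $\tau$ is covered from $s$ to $v$. This part contains a distant edge, contradicting Observation~\ref{obs:seg}(c).

Thus there are $\lesssim|R||S|$ intersecting pairs of tracks. The sum of $|\pi\cap\tau|$ over ordered pairs of distinct tracks is at least $I^2/n-I$, by convexity. Lemma~\ref{lem:lens} now gives $I^2/n\lesssim I+|R||S|$, so $I\lesssim n+\sqrt{n|S||R|}$. We deleted at most $|R|(1+\ell_i/32)$ incidences, and $p\le n|S|$. Hence some $f\lesssim n+\sqrt{n|S|p}$ is admissible.
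\end{proof}

The rest of the section proves the following extremal theorem, from which Theorem~\ref{thm:main} will follow.

\begin{theorem}\label{thm:extremal}
A rigid system with $N$ vertices and $q$ tracks has size
\[
I\lesssim N+q+N^{\frac{A+1}{A+2}}q^{\frac{2}{A+2}}+N^{\frac{2}{Q+1}}q^{\frac{Q}{Q+1}}.
\]
\end{theorem}

For a system with parameters $N,q,I$, write $e=I/N$ for its average degree and $x=I/q$ for its average track size. Call it \emph{dense} if $e\ge\Lambda^8$ and $x\ge2$.

\subsection{Balanced systems}

Put $\xi=\delta/10$. Until the end of the proof of Theorem~\ref{thm:extremal}, the letters $n$ and $p$ refer to a system rather than to $G$.

\begin{definition}[Balanced system]
A rigid system with $n$ vertices and $p$ tracks is \emph{$(n,d,\ell)$-balanced} if the following hold for some $\Delta>0$.
\begin{itemize}
\item Every vertex lies on exactly $d\ge\Lambda^4$ tracks.
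\item Every track $\pi$ is an initial \emph{half} $\pi^-$ followed by a final half $\pi^+$. Each half has at most $\ell$ vertices, and $1.8\,p\ell\le nd\le2p\ell$.
\item Arcs inside a half have length at most $\xi\Delta$. Arcs from $\pi^-$ to $\pi^+$ have length in $[\Delta,(1+\xi)\Delta]$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:balance}
From a rigid system with $e,x\ge\Lambda^8$ one can derive an $(n,d,\ell)$-balanced system with $n\le20N$, $e/\Lambda^4\le d\le e$ and $\ell\ge x/(8\Lambda)$. Moreover, $2\ell$ is at most the largest track size of the original system.
\end{lemma}

\begin{proof}
Tracks with at least $x/2$ vertices carry half of the incidences. So for some $y\ge x/4$, the tracks with size in $[y,2y)$ carry at least $I/\Lambda$ incidences. Keep only these, and put $\ell=\lfloor y/\Lambda\rfloor$ and $\eta=\xi/4$.

On each track take $\Lambda$ disjoint groups of $\ell$ consecutive vertices. The groups span lengths in $[1,U]$, so at least $2/\eta+2$ of them span lengths in a common interval $[h,2h)$. Keep the first and the last of these as $\pi^-$ and $\pi^+$. The gap between them is at least $2h/\eta$, so each spans at most $\eta$ times the gap.

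For some $\Delta$, at least a $1/\Lambda$ fraction of the tracks have their gap in $[\Delta,(1+\eta)\Delta)$. Keep these $p$ tracks. They satisfy the length conditions, since $(1+\eta)(1+2\eta)\le1+\xi$. The size is now $I'=2p\ell\ge I/(2\Lambda^3)$.

Finally, put $d=\lfloor I'/(10N)\rfloor$. Split each vertex into as many copies of degree exactly $d$ as possible, and delete its remaining incidences. We lose at most $dN\le I'/10$ incidences, and $n\le I'/d\le20N$.
\end{proof}

\begin{lemma}\label{lem:base}
An $(n,d,\ell)$-balanced system has $n\ge d\ell^2/32$.
\end{lemma}

\begin{proof}
Count the triples $(u,\pi,\Gamma)$ such that $u\in\pi^-$, and $\Gamma$ is a half that meets $\pi^+$ and belongs to a track other than $\pi$.

Given $u$ and $\Gamma$, there is at most one $\pi$. Otherwise two tracks $\pi,\pi'$ lead from $u$ to vertices $v,v'\in\Gamma$, with $v'$ not after $v$ on $\Gamma$. Following $\pi'$ and then $\Gamma$ gives a $u$-to-$v$ walk of length at most $(1+2\xi)\Delta$, contradicting rigidity for $\pi$. So there are at most $2np$ triples.

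Since $nd\ge1.8\,p\ell$, at least $p/2$ tracks have both halves of size at least $\ell/2$. For each such $\pi$ we have $\sum_{\tau\ne\pi}|\tau\cap\pi^+|\ge(d-1)\ell/2$. By Lemma~\ref{lem:lens}, the number of pairs $(\pi,\tau)$ in which $\pi$ is such a track and $\tau\neq\pi$ meets $\pi^+$ is at least
\[
p(d-1)\ell/4-4\Lambda^2p\ell\ge pd\ell/8.
\]
Each pair gives at least $\ell/2$ triples. Hence $pd\ell^2/16\le2np$.
\end{proof}

\begin{corollary}\label{cor:base}
A dense rigid system has $N\gtrsim ex^2$.
\end{corollary}

\begin{proof}
If $x\ge\Lambda^8$, combine the last two lemmas. Otherwise, recall that each ordered pair of vertices is an arc of at most one track. By convexity, $N^2\ge qx(x-1)/2\ge Nex/4$, so $N\ge ex/4\gtrsim ex^2$.
\end{proof}

The main step concerns a balanced system that is essentially as dense as anything derived from it.

\begin{lemma}\label{lem:main}
Let $\Sys$ be $(n,d,\ell)$-balanced. Suppose that every dense system derived from $\Sys$ satisfies
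\begin{equation}\label{eq:max}
N\gtrsim n\,(e/d)^A(x/\ell)^Q.
\end{equation}
Then $d\lesssim1$ or $n\gtrsim d\ell^3$.
\end{lemma}

We fix such an $\Sys$ for the next two subsections. If $\ell\lesssim1$, then $n\gtrsim d\ell^3$ by Lemma~\ref{lem:base}. So we may assume that $d$ and $\ell$ exceed any fixed power of $\Lambda$.

\subsection{Jumps spread out}

For a nonnegative vector $\nu$ on the vertices, write $\nu(\pi)=\sum_{v\in\pi}\nu(v)$. For an integer $1\le N\le n$, call $\nu$ \emph{$N$-spread} if its entries sum to at most $1$ and are each at most $1/N$. For any family $\mathcal F$ of tracks, such a vector satisfies
\begin{equation}\label{eq:bath}
\sum_{\pi\in\mathcal F}\nu(\pi)\le\frac1N\max_{|X|=N}\ \sum_{\pi\in\mathcal F}|\pi\cap X|.
\end{equation}
Indeed, the left side is largest when $\nu$ is uniform on the $N$ vertices that lie on the most tracks of $\mathcal F$.

\begin{claim}\label{clm:energy}
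If $\nu$ is $N$-spread, then
\[
\sum_\tau\nu(\tau)^2\lesssim\frac{d\ell}{N}\Big((N/n)^{1/A}+\frac1d+\frac1\ell\Big).
\]
\end{claim}

\begin{proof}
Order the tracks so that $\nu(\tau_1)\ge\nu(\tau_2)\ge\cdots$. Fix $q$, and consider the system formed by the first $q$ tracks and the set $X$ that is best for them in \eqref{eq:bath}. Its parameters satisfy $e\le d$ and $x\le2\ell$. Also $\nu(\tau_q)\le I/(qN)$, so $\nu(\tau_q)^2\le ex/(qN)$.

If this system is not dense, then $ex\le2\Lambda^8\ell+2d$. If it is dense, then $A\ge Q$ and \eqref{eq:max} give
\[
\Big(\frac{ex}{2d\ell}\Big)^A\le(e/d)^A(x/\ell)^Q\lesssim N/n.
\]
Sum over $q$, using $\sum_q1/q\le\Lambda$.
\end{proof}

For an integer $t\in[4\Lambda^3,\ell]$, let $V_t$ be the largest power of two that is at most
\[
\Lambda^{-c}\max\{n(t/\ell)^Q,\ dt^2\},
\]
where $c\ge1$ is the constant chosen in the next proof. Since $d$ is large, $V_t\ge\Lambda^3t^2$. By Lemma~\ref{lem:base}, $V_t\le n$.

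\begin{claim}\label{clm:few}
If $\nu$ is $N$-spread with $N\le V_t$, and $|\mathcal F|\le2dN/t$, then $\sum_{\pi\in\mathcal F}\nu(\pi)\le d/\Lambda^3$.
\end{claim}

\begin{proof}
Otherwise, by \eqref{eq:bath}, the family $\mathcal F$ and some $N$ vertices form a system with $e>d/\Lambda^3$ and $x>t/(2\Lambda^3)\ge2$. This system is dense. So \eqref{eq:max} gives $N\gtrsim n(t/\ell)^Q$, and Corollary~\ref{cor:base} gives $N\gtrsim dt^2$. For a large enough constant $c$, this contradicts $N\le V_t$.
\end{proof}

A \emph{jump of range $t$} from a vertex $u$ chooses uniformly one of the $d$ halves containing $u$, and a number $k\in\{1,\dots,t\}$. It moves along an arc to the $k$-th next vertex of that half, and \emph{dies} if there is none. Let $M_t$ be its transition matrix. All row and column sums of $M_t$ are at most $1$. We call nonnegative matrices with this property \emph{substochastic}. They are closed under products and transposes, and they map $N$-spread vectors to $N$-spread vectors.

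The next claim is a discrete version of Nash's argument \cite{Nas58} that expansion of small sets forces a random walk to spread.

\begin{claim}\label{clm:mix}
Let $K$ be $M_t$ or its transpose, let $K'$ be substochastic, and let $\nu$ be a row of $K^\Lambda K'$. Then
\[
\sum_{\pi:\ \nu(\pi)>t/V_t}\nu(\pi)\le2d/\Lambda^2.
\]
\end{claim}

\begin{proof}
Let $\mu$ be $N$-spread with $2N\le V_t$. Call $\pi$ heavy if $\mu(\pi)>t/(2N)$. As $\sum_\pi\mu(\pi)\le d$, at most $2dN/t$ tracks are heavy. Split $\mu K$ according to the track used by the jump. By Claim~\ref{clm:few}, the heavy tracks contribute total mass at most $\Lambda^{-3}$. The other tracks contribute at most $\frac1{dt}\cdot d\cdot\frac t{2N}=\frac1{2N}$ to each vertex. So $\mu K$ is a $2N$-spread vector plus a nonnegative remainder of mass at most $\Lambda^{-3}$.

Start from a unit vector and apply this $\log_2V_t\le\Lambda$ times. It follows that $\nu=\nu'+\nu''$, where $\nu'$ is $V_t$-spread and $\nu''\geq 0$ has mass at most $\Lambda^{-2}$. At most $dV_t/t$ tracks have $\nu(\pi)>t/V_t$. Their $\nu'$-values sum to at most $d/\Lambda^3$ by Claim~\ref{clm:few}, and their $\nu''$-values sum to at most $d/\Lambda^2$.
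\end{proof}

\subsection{Chains and rungs}

We need a random walk that spreads at every scale. Let $m=2^J$ be the largest power of two with $m\le\ell/(8\Lambda^6)$, so that $m\approx\ell$ and $J\le\Lambda$. For $1\le j\le J$, put $t_j=4\Lambda^32^j$ and $\kappa_j=t_j/V_{t_j}$.

Divide $\{0,\dots,m-1\}$ into \emph{blocks of level $j$}, each consisting of $2^j$ consecutive indices. A block has a left and a right child of equal size. Two indices are \emph{separated at level $j$} if they lie in different children of a block of level $j$. At most $mt_j$ pairs $i<i'$ are separated at level $j$.

A \emph{chain} starts at a uniformly random vertex $v_0$ and visits $v_1,\dots,v_{m-1}$. If $i-1$ and $i$ are separated at level $j$, it goes from $v_{i-1}$ to $v_i$ by $2\Lambda$ jumps of range $t_j$. The vertex reached after the first $\Lambda$ of these jumps is the \emph{hub} of the block that separates them. A chain is \emph{valid} if it does not die and its arcs have total length at most $\xi\Delta$.

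\begin{claim}\label{clm:valid}
A chain is valid with probability at least $1-4/\Lambda$.
\end{claim}

\begin{proof}
At any moment, the chain is alive at a given vertex with probability at most $1/n$. There are $2p$ halves, and only the last $t$ vertices of a half can cause a jump of range $t$ to die. So such a jump dies with probability at most $2pt/(nd)\le2t/\ell$.

Within one half, the arcs that advance by exactly $k\le t$ vertices have total length at most $t\xi\Delta$. So the expected length of the jump is at most $2t\xi\Delta/\ell$. The ranges of all jumps sum to $8\Lambda^4Jm\le\ell/\Lambda$. The claim follows from a union bound and Markov's inequality.
\end{proof}

From now on, all events include that the chain does not die. Fix an index $i$, a level $j$, and a possible value $z$ for the hub of the level-$j$ block containing $i$. We define a vector $\nu_{i,j,z}$. If $i$ lies in the right child, it is row $z$ of the product of the jump matrices from the hub to $v_i$. If $i$ lies in the left child, it is column $z$ of the product from $v_i$ to the hub.

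In both cases Claim~\ref{clm:mix} applies with $t=t_j$, and $\sum_z\nu_{i,j,z}(u)\le1$ for every $u$. For $i<i'$ separated at level $j$, the Markov property gives
\begin{align}
\Pr[v_i=u,\ \mathrm{hub}=z]&\le\nu_{i,j,z}(u)/n,\label{eq:one}\\
\Pr[v_i=u,\ \mathrm{hub}=z,\ v_{i'}=u']&\le\nu_{i,j,z}(u)\,\nu_{i',j,z}(u')/n.\label{eq:two}
\end{align}
Inequality \eqref{eq:one} holds for $i$ in either child.

A \emph{hit} is a pair $(\pi,i)$ with $v_i\in\pi$. It is \emph{light} if $\nu_{i,j,z}(\pi)\le\kappa_j$ at every level $j$, where $z$ is the actual hub of the level-$j$ block containing $i$. It is \emph{kept} if the chain is valid and it is the first light hit of $\pi$.

\begin{claim}\label{clm:kept}
The expected number of kept hits is at least $(1-7/\Lambda)dm$.
\end{claim}

\begin{proof}
A valid chain has exactly $dm$ hits. By \eqref{eq:one} and Claim~\ref{clm:mix}, the expected number of hits that are not light is at most $mJ\cdot2d/\Lambda^2\le2dm/\Lambda$.

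Let $i<i'$ be separated at level $j$. By \eqref{eq:two}, the expected number of tracks with light hits at both indices is at most
\[
\frac1n\sum_z\sum_\pi\kappa_j\,\nu_{i',j,z}(\pi)\le\kappa_jd.
\]
Since $t_j\kappa_j\le\Lambda^{-3}$, summing over all $i<i'$ gives at most $dm/\Lambda$. This bounds the expected number of light hits that are not the first of their track. Now apply Claim~\ref{clm:valid}.
\end{proof}

Take two independent chains $(v_i)$ and $(v'_h)$. A track $\pi$ is a \emph{rung at $(i,h)$} if $(\pi,i)$ is a kept hit of the first chain with $v_i\in\pi^-$, and $(\pi,h)$ is a kept hit of the second with $v'_h\in\pi^+$. Let $Y$ be the number of rungs, and put
\[
Y_0=p\,(m\ell/n)^2\approx d\ell^3/n.
\]

\begin{claim}\label{clm:rungs}
We have $\Ex Y\ge Y_0/2$. Moreover, the rungs can be ordered so that both coordinates strictly increase.
\end{claim}

\begin{proof}
Let $\varphi(\pi^\pm)$ be the probability that a chain has a kept hit of $\pi$ in the half $\pi^\pm$. Each of these numbers is at most $\omega=m\ell/n$. By Claim~\ref{clm:kept} and $nd\ge1.8\,p\ell$, they sum to at least $1.5\,p\omega$. Therefore
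\[
\Ex Y=\sum_\pi\varphi(\pi^-)\varphi(\pi^+)\ge\omega\sum_\pi\big(\varphi(\pi^-)+\varphi(\pi^+)-\omega\big)\ge p\omega^2/2.
\]

Suppose $\pi\ne\tau$ are rungs at $(i,h)$ and $(i',h')$, with $i\le i'$ and $h'\le h$. Follow the first chain from $v_i$ to $v_{i'}$, the arc of $\tau$ to $v'_{h'}$, and the second chain to $v'_h$. This walk has length at most $(1+3\xi)\Delta$, and its arcs from $\pi$ have total length at most $2\xi\Delta$. But by Lemma~\ref{lem:bypass}, its length is at least $\Delta+\delta(1-2\xi)\Delta\ge(1+8\xi)\Delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\rho<m$ be a power of two, to be chosen below. None of the hidden constants depends on $\rho$. Consider the $\rho$ blocks of size $m/\rho$. Let $Z$ be the number of pairs of rungs that lie in a common block on the first chain and in a common block on the second.

\emph{Lower bound.} By Claim~\ref{clm:rungs}, the rungs occupy at most $2\rho$ of the $\rho^2$ pairs of blocks. So $Z\ge Y^2/(4\rho)-Y/2$. If $Y_0\ge8\rho$, then Jensen's inequality gives
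\begin{equation}\label{eq:low}
\Ex Z\ge Y_0^2/(32\rho).
\end{equation}

\emph{Upper bound.} For $i<i'$, define a matrix indexed by pairs of tracks:
\[
G_{i,i'}(\pi,\tau)=\Pr[(\pi,i)\text{ is a light hit and }v_{i'}\in\tau].
\]
Two rungs appear in the same order on both chains, and the chains are independent. Hence
\begin{equation}\label{eq:frob}
\Ex Z\le\Big\|\sum G_{i,i'}\Big\|^2\le\Big(\sum\|G_{i,i'}\|\Big)^2,
\end{equation}
where $\|\cdot\|$ is the Frobenius norm and the sums run over $i<i'$ in a common block of size $m/\rho$.

Fix such a pair, separated at level $j$. Put $y=t_j/\ell\le1/\rho$ and $N=\lceil ny^{Q-1}\rceil\le n$. By Lemma~\ref{lem:base}, $ny^{Q-1}\ge ny^2\ge1$, so $N\le2ny^{Q-1}$. Fix $\pi$, and let
\[
\mu(u')=\Pr[(\pi,i)\text{ is a light hit and }v_{i'}=u'].
\]
The mass of $\mu$ is at most $2\ell/n$. By \eqref{eq:two} and lightness,
\[
\mu(u')\le\frac{\kappa_j}{n}\sum_z\nu_{i',j,z}(u')\le\frac{\kappa_j}{n}\lesssim\frac1n\cdot\frac{\ell y}{ny^Q}\lesssim\frac\ell n\cdot\frac1N.
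\]
So $\mu$ is an $N$-spread vector multiplied by a factor $\lesssim\ell/n$. Since $G_{i,i'}(\pi,\tau)=\mu(\tau)$, Claim~\ref{clm:energy} gives, after summing over $\pi$,
\[
\|G_{i,i'}\|^2\lesssim p\Big(\frac\ell n\Big)^2\frac{d\ell}{ny^{Q-1}}\Big(y^{(Q-1)/A}+\frac1d+\frac1\ell\Big).
\]
At most $m\ell y$ pairs are separated at level $j$. The square of their total contribution to $\sum\|G_{i,i'}\|$ is therefore
\[
\lesssim Y_0^2\,y^{3-Q}\Big(y^{(Q-1)/A}+\frac1d+\frac1\ell\Big).
\]
This expression increases with $y$, and there are at most $\Lambda$ levels. So \eqref{eq:frob} yields
\begin{equation}\label{eq:up}
\Ex Z\lesssim Y_0^2\,\rho^{Q-3}\Big(\rho^{-(Q-1)/A}+\frac1d+\frac1\ell\Big).
\end{equation}

\emph{Comparison.} If $Y_0\ge8\rho$, then \eqref{eq:low} and \eqref{eq:up} give a constant $c'$ such that
\[
1\le\Lambda^{c'}\rho^{\,Q-2-(Q-1)/A}+\Lambda^{c'}\rho^{Q-2}\Big(\frac1d+\frac1\ell\Big).
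\]
By \eqref{eq:AQ}, the first exponent of $\rho$ is a negative constant. Choose $\rho\lesssim1$ so that the first term is less than $1/2$. As $d$ and $\ell$ exceed any fixed power of $\Lambda$, we have $\rho<m$, and the second term is less than $1/2$ as well. This is a contradiction. Hence $Y_0<8\rho\lesssim1$, which means $n\gtrsim d\ell^3$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let the given system have parameters $N_0,q_0,I_0,e_0,x_0$. If $e_0<\Lambda^{12}$ or $x_0<\Lambda^8$, then $I_0\lesssim N_0+q_0$. Otherwise Lemma~\ref{lem:balance} gives an $(n_1,d_1,\ell_1)$-balanced system $\Sys_1$, which is dense.

Among the dense systems derived from $\Sys_1$, choose one that maximizes $\Phi=e^Ax^Q/N$, and let $\Phi^*$ be the maximum. All these systems have degrees at most $d_1$ and track sizes at most $2\ell_1$. We claim that
\begin{equation}\label{eq:phi}
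\Phi^*\lesssim\ell_1^{Q-2}+d_1^{A-1}.
\end{equation}

If the maximizer has $x<\Lambda^8$, then Corollary~\ref{cor:base} gives $\Phi^*\lesssim e^{A-1}\le d_1^{A-1}$. Otherwise derive from it an $(n,d,\ell)$-balanced system $\Sys$, with $d\le d_1$, $\ell\le\ell_1$ and $\Phi^*\lesssim d^A\ell^Q/n$. Every dense system derived from $\Sys$ has $\Phi\le\Phi^*$, so \eqref{eq:max} holds and Lemma~\ref{lem:main} applies.
\begin{itemize}
\item If $d\lesssim1$, then Lemma~\ref{lem:base} gives $\Phi^*\lesssim\ell^{Q-2}\le\ell_1^{Q-2}$.
\item If $n\gtrsim d\ell^3$, then $\Phi^*\lesssim d^{A-1}\ell^{Q-3}\le d_1^{A-1}$.
\end{itemize}
This proves \eqref{eq:phi}.

Since $\Phi^*\ge d_1^A\ell_1^Q/n_1$, we obtain $n_1\gtrsim\min\{d_1^A\ell_1^2,\ d_1\ell_1^Q\}$. Hence $N_0\gtrsim\min\{e_0^Ax_0^2,\ e_0x_0^Q\}$. Substituting $e_0=I_0/N_0$ and $x_0=I_0/q_0$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
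The stretch follows from Lemma~\ref{lem:cost}. Apply Theorem~\ref{thm:extremal} to $\Sys(R)$, which has $n$ vertices and $|R|$ tracks. For $0\le a\le1$ we have $|R|^a\le p^a(1+|R|/p)$. So some
\begin{equation}\label{eq:general}
f\lesssim n+p+n^{\frac{A+1}{A+2}}p^{\frac2{A+2}}+n^{\frac2{Q+1}}p^{\frac Q{Q+1}}
\end{equation}
is admissible for $p$. The last term dominates $p$, because $p\le n^2$. The choice $A=Q=13/5$ satisfies \eqref{eq:AQ}, and $\Lambda$ is polynomial in $\log n$ and $1/\eps$. Corollary~\ref{cor:adm} completes the proof.
\end{proof}

\section{Final Remarks and Open Problems}

We do not claim that the exponents of Theorem~\ref{thm:main} are tight. At $p=n$, the lower bound of \cite{AB18} is $\Omega(n^{7/6})$. By Theorem~\ref{thm:blackbox}, any better offline bound for $(1+\eps')$-preservers with polynomial dependence on $1/\eps'$ holds automatically for our scheme. We do not know such a transfer from offline \emph{reachability} preservers.

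\begin{question}
Is there a path scheme that matches the worst-case size of offline reachability preservers, up to polylogarithmic factors, for all $p$?
\end{question}

As in \cite{BL25}, the paths in Theorem~\ref{thm:source} depend on the set of sources.

\begin{question}
Can a single scheme achieve $\Ot(n+\sqrt{n|S|p})$ for all sets $S$ at once?
\end{question}

\paragraph*{Just above $\sqrt n$ pairs.}
The algorithm does not use $A$ or $Q$, so the same scheme satisfies \eqref{eq:general} for every fixed choice obeying \eqref{eq:AQ}. Let $p=n^{1/2+\eta}$ for a fixed $0<\eta\le1/15$, and take $Q=2+5\eta$ and $A=1/(5\eta)$. The third term of \eqref{eq:general} is at most $n^{1+10\eta^2}$, and the fourth is at most $n$. So any $n^{1/2+\eta}$ of the paths use $\Ot(n^{1+10\eta^2})$ edges, whereas the exponents of the earlier bounds in Table~\ref{tab} exceed $1$ by $\Omega(\eta)$.

\begin{question}
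What is the largest $p$ for which a path scheme of stretch $1+\eps$ can guarantee $|E(\D)|=\Ot(n)$?
\end{question}

\begin{thebibliography}{BDH+26}\small

\bibitem[AB18]{AB18} A. Abboud and G. Bodwin. Reachability preservers: New extremal bounds and approximation algorithms. SODA 2018.

\bibitem[BDH+26]{BDH26} B. Bals, D. Dadush, G. Hoppenworth, Y. Nazari and R. Rao K.N. Faster directed hopsets, distance preservers, and deterministic shortcut sets. arXiv:2610.12057, 2026.

\bibitem[BHT23]{BHT23} G. Bodwin, G. Hoppenworth and O. Trabelsi. Bridge girth: A unifying notion in network design. FOCS 2023.

\bibitem[BL25]{BL25} G. Bodwin and T. Le. Improved online reachability preservers. SODA 2025. arXiv:2410.20471.

\bibitem[BW23]{BW23} A. Bernstein and N. Wein. Closing the gap between directed hopsets and shortcut sets. SODA 2023.

\bibitem[CE06]{CE06} D. Coppersmith and M. Elkin. Sparse sourcewise and pairwise distance preservers. SIAM J. Discrete Math. 20, 2006.

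\bibitem[Cla95]{Cla95} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. J. ACM 42, 1995.

\bibitem[GW01]{GW01} B. G\"artner and E. Welzl. A simple sampling lemma: Analysis and applications in geometric optimization. Discrete Comput. Geom. 25, 2001.

\bibitem[HJS26]{HJS26} B. Haeupler, Y. Jiang and T. Saranurak. DAG projections: Reducing distance and flow problems to DAGs. arXiv:2604.04752, 2026.

\bibitem[HXX25]{HXX25} G. Hoppenworth, Y. Xu and Z. Xu. New separations and reductions for directed preservers and hopsets. SODA 2025.

\bibitem[Knu14]{Knu14} M. B. T. Knudsen. Additive spanners: A simple construction. SWAT 2014.

\bibitem[KP22]{KP22} S. Kogan and M. Parter. Having hope in hops: New spanners, preservers and lower bounds for hopsets. FOCS 2022.

\bibitem[KP25]{KP25} S. Kogan and M. Parter. Having hope in missing spanners: New distance preservers and light hopsets. SODA 2025.

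\bibitem[Nas58]{Nas58} J. Nash. Continuity of solutions of parabolic and elliptic equations. Amer. J. Math. 80, 1958.

\bibitem[Tza26]{Tza26} E. Tzalik. Greedy completion for weighted $(\alpha,\beta)$-spanners. arXiv:2603.17047, 2026.

\end{thebibliography}

\end{document}
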